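\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.75]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red,urlcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\overline M}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\att}{att}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Symmetric and non-symmetric F-conjectures]{A short proof that the
symmetric and non-symmetric F-conjectures are equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fedorchuk and Mellit showed that every F-nef divisor on $\M_{0,n}$ is pulled
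back from a symmetric F-nef divisor on some $\M_{0,N}$, so that the
F-conjecture is equivalent to its symmetric version. We give a short proof
that symmetrizes one marked point at a time. It yields $N=2^n-1$, which is
asymptotically optimal. The same construction also lifts nef divisors to
symmetric nef divisors.
\end{abstract}

\maketitle

\section{Introduction}

The one-dimensional boundary strata of the moduli space $\M_{g,n}$ of stable
curves are called \emph{F-curves}, and a divisor of non-negative degree on each
of them is called \emph{F-nef}. This note concerns the relation between three
proposed descriptions of nef cones.

\begin{conjecture}[{F-conjecture \cite[(0.2)]{GKM}}]\label{Cgn}
Every F-nef divisor on $\M_{g,n}$ is nef.
\end{conjecture}

\begin{conjecture}[F-conjecture in genus $0$]\label{C0n}
Every F-nef divisor on $\M_{0,n}$ is nef.
\end{conjecture}

\begin{conjecture}[Symmetric F-conjecture]\label{Csym}
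Every $S_n$-invariant F-nef divisor on $\M_{0,n}$ is nef.
\end{conjecture}

In characteristic other than $2$, Gibney, Keel and Morrison proved that
Conjecture~\ref{Cgn} for $\M_{g,n}$ is equivalent to Conjecture~\ref{C0n} for
$S_g$-invariant divisors on $\M_{0,g+n}$ \cite[Theorems (0.3) and (0.7)]{GKM}.
Fedorchuk and Mellit then showed that imposing full symmetry loses nothing. Our
purpose is to give a simpler proof of their theorem.

\begin{thm}[{\cite[Theorem 1.1]{FM}}]\label{T:equivalence}
The validity of Conjecture~\ref{C0n} for all $n$ is equivalent to the validity
of Conjecture~\ref{Csym} for all $n$.
\end{thm}

Together with the result of \cite{GKM} just quoted, it gives:

\begin{cor}[{\cite[Corollary 1.2]{FM}}]
In characteristic other than $2$, the following are equivalent:
Conjecture~\ref{Cgn} for all $\M_{g,n}$; Conjecture~\ref{Cgn} for all $\M_g$;
Conjecture~\ref{Csym} for all $n$.
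\end{cor}

Recent preprints of Alexeev \cite{Ale-0,Ale-p} give counterexamples to
Conjecture~\ref{C0n}, and it is through these equivalences that \cite{Ale-0}
deduces the failure of the conjecture for symmetric divisors and for $\M_g$.
Our proofs do not use these counterexamples.

As in \cite{FM}, Theorem~\ref{T:equivalence} comes from a lifting statement.
The following is \cite[Theorem~4.2]{FM} with a smaller, explicit target.

\begin{thm}\label{T:pullback}
Let $n\geq 4$, and let $\att\colon \M_{0,n}\to\M_{0,2^n-1}$ be an attaching
map that replaces the $i$-th marked point by $2^{i-1}$ marked points. Then
every F-nef divisor class on $\M_{0,n}$ equals $\att^*E$ for some symmetric
F-nef class $E$.
\end{thm}

In \cite{FM}, the lift is built in one step from a function on a cyclic group
whose order is a product of $n-1$ distinct primes, so the target has at least
$n!$ marked points. That proof needs a family of piecewise quadratic functions
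on cyclic groups, a strict positivity lemma for sums of their dilates, and a
classification of the quadruples on which a further sum has degree zero
\cite[\S3]{FM}.

We avoid all three by enlarging the symmetry group gradually. Suppose that a
divisor is symmetric in $a$ of the points, and replace one more point by $a+1$
points. In any splitting of these $2a+1$ points into two sides, one side holds
a majority, and up to symmetry this side contains all the new points. This
tells us how to extend the divisor. An F-curve with a majority in one of its
four parts comes, up to symmetry, from the original space. On every other
F-curve, a GIT polarization has positive degree, and we add a multiple of it.
The whole argument consists of Lemmas~\ref{L:GIT} and~\ref{L:doubling}.

The number $2^n-1$ cannot be lowered below $2^n-n(n-1)$; see
Remark~\ref{R:optimal}. Our last result is a by-product of the construction,
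and is not needed for the theorems above.

\begin{thm}\label{T:nef}
With $\att$ as in Theorem~\ref{T:pullback}, every nef divisor class on
$\M_{0,n}$ equals $\att^*E$ for some symmetric nef class $E$.
\end{thm}

The separate results of \cite{FM} on $\M_{0,8}$ and on genus $g\leq 44$ are
not treated here.

\subsection*{Attribution}
The plan of extending a divisor and then adding a large multiple of a class
with trivial pullback is taken from \cite{FM}, where it is compared to the
proof of \cite[Theorem~(4.7)]{GKM}. Attaching tails of very different sizes is
suggested in \cite[Remark, p.~275]{GKM}. Lemma~\ref{L:GIT} is a formula of
Alexeev and Swinarski \cite[Lemma~2.2]{AS}, which we reprove. Pixton
\cite{Pixton} earlier used the symmetric GIT polarization to offset the
negative F-degrees of another class. What is new here is the induction step,
Lemma~\ref{L:doubling}.

\section{Generalities}

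We work over an algebraically closed field of any characteristic, and divisor
classes have rational coefficients. For a finite set $S$ with $|S|\geq 4$, we
write $\M_{0,S}$ for the space of stable rational curves marked by $S$. The
group of permutations of a subset $A\subset S$ is denoted by $\Sym(A)$. The
facts in this section are standard; see \cite{Keel}, \cite[\S\S2--3]{AC} and
\cite[\S2]{GKM}.

\subsection{Divisor classes}
Let $\Sigma_S$ be the set of unordered partitions $S=I\sqcup J$ into two
non-empty parts. Such a partition is \emph{proper} if $|I|,|J|\geq2$, and it
then labels a boundary divisor $\Delta_{I,J}$. For the other partitions, put
$\Delta_{\{i\},S\setminus\{i\}}:=-\psi_i$. We write the value of a function
$f\colon\Sigma_S\to\QQ$ at $I\sqcup J$ as either $f(I)$ or $f(J)$, and set
\[
D(f):=-\sum_{I\sqcup J\in\Sigma_S} f(I)\,\Delta_{I,J}.
\]
Every divisor class on $\M_{0,S}$ has this form. For $i\neq j$, let $K_{ij}$
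be the function equal to $1$ on the partitions separating $i$ from $j$, and to
$0$ on the others. Keel's relation, which expresses $\psi_i+\psi_j$ as the sum
of the boundary divisors separating $i$ from $j$, reads
\begin{equation}\label{E:keel}
D(K_{ij})=0.
\end{equation}

\subsection{Attaching maps}
A surjection $\pi\colon T\to S$ gives an \emph{attaching map}
$\att_\pi\colon\M_{0,S}\to\M_{0,T}$. At each marked point $i$, it glues on a
fixed rational tail marked by $\pi^{-1}(i)$, or merely relabels the point if
$\pi^{-1}(i)$ is a singleton. The class $\Delta_{I,J}$ pulls back to
$\Delta_{\pi(I),\pi(J)}$ if $I$ is a union of fibers of $\pi$, and to zero
otherwise. Thus for every $F\colon\Sigma_T\to\QQ$,
\begin{equation}\label{E:pullback}
\att_\pi^*D(F)=D(F\circ\pi^{-1}).
\end{equation}

\subsection{F-curves and F-nef functions}
Up to numerical equivalence, the F-curves are the images of $\M_{0,4}$ under
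attaching maps. They are therefore indexed by partitions
$S=X\sqcup Y\sqcup Z\sqcup U$ into four non-empty parts, and the degree of
$D(f)$ on the corresponding curve $C$ is
\begin{equation}\label{E:degree}
D(f)\cdot C=f(X)+f(Y)+f(Z)+f(U)-f(X\cup Y)-f(X\cup Z)-f(X\cup U).
\end{equation}
We call the function $f$ \emph{F-nef} if $D(f)$ is F-nef.

\section{GIT functions}\label{S:GIT}

Give each element $i$ of a finite set $T$ a positive integer weight $w_i$.
Write $w(I):=\sum_{i\in I}w_i$ and $W:=w(T)$, and call $I\subset T$
\emph{light} if $w(I)<W/2$. The \emph{GIT function} of these weights is
\[
h\colon\Sigma_T\to\QQ,\qquad h(I):=-\min\{w(I),\,W-w(I)\}.
\]
Up to scale, $D(h)$ is the pullback of the polarization of
$(\PP^1)^T/\!/_{w}\,\mathrm{SL}_2$. This explains the name, but we do not use
it.

\begin{lemma}\label{L:GIT}
If all four parts of an F-curve $C\subset \M_{0,T}$ are light, then
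$D(h)\cdot C\geq 1$.
\end{lemma}

\begin{proof}
Let $x\leq y\leq z\leq u<W/2$ be the weights of the parts. Since
$x+y\leq z+u$ and $x+z\leq y+u$, formula \eqref{E:degree} gives
\[
D(h)\cdot C=-W+(x+y)+(x+z)+\min\{x+u,\,y+z\}=\min\{2x,\,W-2u\},
\]
which is a positive integer.
\end{proof}

\section{Proof of Theorem \ref{T:equivalence}}

\subsection{Main construction}\label{S:construction}
Suppose that $S=A\sqcup\{p\}\sqcup R$. Take a set $P$ of $|A|+1$ new labels,
and put
\[
B:=A\sqcup P,\qquad T:=B\sqcup R.
\]
Let $\pi\colon T\to S$ be the map that sends $P$ to $p$ and is the identity on
$A\sqcup R$.

\begin{lemma}[Doubling]\label{L:doubling}
For every $\Sym(A)$-invariant F-nef function $f$ on $\Sigma_S$, there is a
$\Sym(B)$-invariant F-nef function $F$ on $\Sigma_T$ with
$\att_\pi^*D(F)=D(f)$.
\end{lemma}

\begin{proof}
Give weight $1$ to each element of $R$ and weight $|R|+1$ to each element of
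$B$, and let $h$ be the GIT function. The number $|B|=2|A|+1$ is odd, and one
element of $B$ outweighs all of $R$. Hence every partition in $\Sigma_T$ has
exactly one light part, namely the part $I$ with $|I\cap B|\leq|A|$. Choose
$\sigma\in\Sym(B)$ with $\sigma(I)\subset A\sqcup R$, and define
\[
\wt f(I):=f(\sigma(I)).
\]
The set $\sigma(I)$ consists of $I\cap R$ and of $|I\cap B|$ elements of $A$.
As $f$ is $\Sym(A)$-invariant, the value $f(\sigma(I))$ depends only on
$I\cap R$ and $|I\cap B|$. So $\wt f$ is a well-defined $\Sym(B)$-invariant
function on $\Sigma_T$. Fix an integer $c\geq7\max|f|$ and set
\[
F:=\wt f+c\,h.
\]
This function is also $\Sym(B)$-invariant.

\smallskip\noindent\emph{The pullback.}
Given a partition in $\Sigma_S$, let $I$ be the part not containing $p$. Then
$\pi^{-1}(I)=I$ is light, and $F(I)=f(I)-c\,w(I)$. In other words,
\[
F\circ\pi^{-1}=f-c\sum_{i\in A\sqcup R}w_iK_{ip}.
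\]
By \eqref{E:keel} and \eqref{E:pullback}, we get $\att_\pi^*D(F)=D(f)$.

\smallskip\noindent\emph{F-nefness.}
Let $C$ be an F-curve on $\M_{0,T}$. If its four parts are light, then
\eqref{E:degree} and Lemma~\ref{L:GIT} give
\[
D(F)\cdot C\geq-7\max|f|+c\geq0.
\]
Otherwise, some part contains at least $|A|+1=|P|$ elements of $B$. Since $F$
is $\Sym(B)$-invariant, we may assume that this part contains $P$. The four
parts are then the preimages under $\pi$ of the parts of an F-curve $C'$ on
$\M_{0,S}$, and so
\[
D(F)\cdot C=\att_\pi^*D(F)\cdot C'=D(f)\cdot C'\geq0.\qedhere
\]
\end{proof}

\subsection{Symmetrizing all the marked points}

\begin{proof}[Proof of Theorem~\ref{T:pullback}]
Write the given class as $D(f)$. The function $f$ is trivially
$\Sym(A)$-invariant for $A=\{1\}$. Apply Lemma~\ref{L:doubling} with
$p=2,3,\dots,n$ in turn, using the set $B$ from each step as the set $A$ in
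the next. When the point $p$ is reached we have $|A|=2^{p-1}-1$, so $p$ is
replaced by $2^{p-1}$ points and $|B|=2^p-1$. At the last step $R$ is empty,
so we end with a symmetric F-nef class on $\M_{0,2^n-1}$. It pulls back to
$D(f)$ under the composite of the attaching maps, which is $\att$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:equivalence}]
Conjecture~\ref{Csym} is a special case of Conjecture~\ref{C0n}. Conversely,
pullbacks of nef classes are nef, so by Theorem~\ref{T:pullback},
Conjecture~\ref{Csym} for $\M_{0,2^n-1}$ implies Conjecture~\ref{C0n} for
$\M_{0,n}$.
\end{proof}

\begin{remark}
If $f$ takes integer values, then so does $F$. Thus integral classes have
integral lifts in Theorem~\ref{T:pullback}.
\end{remark}

\begin{remark}\label{R:optimal}
The group $\Pic(\M_{0,n})$ has rank $2^{n-1}-\binom n2-1$ \cite{Keel}, while
the symmetric classes on $\M_{0,N}$ are spanned by $\lfloor N/2\rfloor-1$ sums
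of boundary divisors. If $N<2^n-n(n-1)$, their pullbacks under any attaching
map therefore lie in a proper subspace. Only finitely many such subspaces
arise, and they cannot cover the ample cone. So some ample class requires
$N\geq2^n-n(n-1)$, even if the attaching map may depend on the class.
\end{remark}

\begin{remark}
According to \cite[Theorem~1.1]{Ale-p}, Conjecture~\ref{C0n} fails for $n=17$
in characteristic~$7$. Granting this, Theorem~\ref{T:pullback} and
\cite[Theorem~(0.7)]{GKM} show that in this characteristic
Conjecture~\ref{Csym} fails for $\M_{0,g}$, and Conjecture~\ref{Cgn} fails for
$\M_g$, when $g=2^{17}-1$.
\end{remark}

\section{Proof of Theorem \ref{T:nef}}

We need an extension of Lemma~\ref{L:GIT} to strata of any dimension. Its
proof rewrites a divisor by means of a weighted complete graph, as in
\cite[\S2.3]{Fed}.

\begin{lemma}\label{L:boundary}
In the setting of Section~\ref{S:GIT}, let $\rho\colon T\to\{1,\dots,k\}$ be a
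surjection with light fibers, where $k\geq4$. Then $\att_\rho^*D(h)$ is a
linear combination of all the boundary divisors of $\M_{0,k}$ with strictly
positive coefficients.
\end{lemma}

\begin{proof}
Let $v_i<W/2$ be the weight of $\rho^{-1}(i)$. A folklore construction gives
positive rational numbers $m_{ij}=m_{ji}$, for $i\neq j$, with
$\sum_{j\neq i}m_{ij}=v_i$. Namely, take a rational $\varepsilon>0$ so small
that the numbers $v_i-(k-1)\varepsilon$ are positive and each is less than
half of their sum. Cut a circle into $k$ arcs of these lengths. No arc
contains two antipodal points, so we may take $m_{ij}$ to be $\varepsilon$
plus the length of the overlap of the $i$-th arc with the antipode of the
$j$-th arc.

By \eqref{E:keel} and \eqref{E:pullback}, we have $\att_\rho^*D(h)=D(h')$,
where $h':=h\circ\rho^{-1}+\sum_{i<j}m_{ij}K_{ij}$. For a partition
$I\sqcup J$ of $\{1,\dots,k\}$ with $\sum_{i\in I}v_i\leq W/2$,
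\[
h'(I)=-\sum_{i\in I}v_i+\sum_{i\in I,\,j\in J}m_{ij}
     =-2\sum_{i,j\in I,\ i<j}m_{ij}.
\]
This is negative if the partition is proper. Otherwise $I$ is a singleton,
because the fibers are light, and $h'(I)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:nef}]
By the iteration used for Theorem~\ref{T:pullback}, it suffices to show that
if $D(f)$ is nef in Lemma~\ref{L:doubling}, then $D(F)=D(\wt f)+c\,D(h)$ is
nef for $c\gg0$.

Consider a surjection $\rho\colon T\to\{1,\dots,k\}$ with $k\geq4$. If all its
fibers are light, then by Lemma~\ref{L:boundary} the class $\att_\rho^*D(F)$
is an effective combination of boundary divisors for $c\gg0$. If some fiber is
not light, then by $\Sym(B)$-invariance we may assume that it contains $P$. In
that case $\rho=\rho'\circ\pi$ for a surjection $\rho'$, and
$\att_\rho^*D(F)=\att_{\rho'}^*D(f)$ is nef for every $c$. There are finitely
many $\rho$, so we can fix $c$ such that each $\att_\rho^*D(F)$ has
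non-negative degree on all irreducible curves meeting the interior $M_{0,k}$.

We conclude by the usual restriction to the boundary. Given an irreducible
curve $C\subset\M_{0,T}$, let $\prod_\nu\M_{0,k_\nu}$ be the smallest closed
stratum containing it. The restriction of $D(F)$ to this stratum is
numerically a sum of classes pulled back from the factors
\cite[Lemma~(1.1)]{GKM}, and the class on each factor of positive dimension
has the form $\att_\rho^*D(F)$. The projection of $C$ to a factor is a point
or a curve meeting the interior. Hence $D(F)\cdot C\geq0$.
\end{proof}

\begin{remark}
Suppose that the characteristic is not $2$, and let $g=2^n-1$. By
\cite[Theorem~(0.7)]{GKM}, every symmetric nef class on $\M_{0,g}$ is the
pullback of a nef class on $\M_g$ under the map attaching $g$ tails of genus
one. Combining this with Theorem~\ref{T:nef}, we see that gluing on fixed
curves of genera $1,2,4,\dots,2^{n-1}$ defines a map $\M_{0,n}\to\M_g$ whose
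pullback is surjective on rational nef cones. Whether such a gluing map can
have this property was left open in \cite[Remark, p.~275]{GKM}.
\end{remark}

\end{document}
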